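\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\lf}{\lambda_3}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Triple torsion linking and products of commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freedman and Krushkal proved that when a rational homology 3-sphere is embedded in $S^4$, or in an integer homology 4-sphere, its triple torsion linking form vanishes on the two Lagrangians determined by the embedding. We give a short proof using the Mayer--Vietoris sequence and the cup product on a closed surface. No intersections of surfaces in dimension four are involved. The argument also shows that the form is well-defined, and it recovers a generalization due to Stees.
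\end{abstract}

\maketitle

\section{Introduction}

The torsion linking pairing
\[ \lambda\colon H_1(M)\otimes H_1(M)\to \Q/\Z \]
of an oriented rational homology 3-sphere $M$ gives a classical obstruction to embedding $M$ in $S^4$. Suppose that $M$ is embedded in $S^4$, or more generally in an integer homology 4-sphere $N$. It divides $N$ into two compact regions $W$ and $W'$. Set
\[ A=\ker[H_1(M)\to H_1(W)], \qquad B=\ker[H_1(M)\to H_1(W')]. \]
These subgroups are \emph{dual Lagrangians}, in the sense of the following theorem. It goes back to \cite{Hantzsche}; see \cite[Section 2.3]{Hillman} for a modern account.

\begin{theorem}[Hantzsche]\label{thm: Hantzsche}
$H_1(M)=A\oplus B$, and $\lambda(A,A)=\lambda(B,B)=0$.
\end{theorem}

Freedman and Krushkal \cite{FK} introduced a secondary invariant, the triple torsion linking form $\lf(a,b,c)\in\Q/\Z$. It is defined when $\lambda(a,b)=\lambda(a,c)=0$, and it depends on a fixed non-zero integer $t$ annihilating $H_1(M)$. The purpose of this paper is to give a short proof of their main result \cite[Theorem 1.2 and the remark following it]{FK}.

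\begin{theorem}[Freedman--Krushkal]\label{thm: vanishing}
Let $M$ be a rational homology 3-sphere embedded in an integer homology 4-sphere. For every choice of $t$, one has $\lf(a,b,c)=0$ whenever $a,b,c$ all lie in $A$ or all lie in $B$.
\end{theorem}

The idea is as follows. The form $\lf$ is computed from a surface bounded by the $t$-th power of a loop $x$ representing $a$. This surface expresses $x^{-t}$ as a product of commutators, and $\lf$ is a weighted count of these commutators modulo $t$ (Section \ref{sec: triple linking}). In a space with trivial second homology, such a count depends only on the product (Section \ref{sec: commutators}). The region $W$ is such a space, and for $a\in A$ the loop $x$ is itself a product of commutators there. The count is therefore a multiple of $t$ (Section \ref{sec: vanishing}).

The proof in \cite{FK} builds three closed surfaces in $W$, attaches second stage surfaces to them, and compares a count of their intersections both with $\lf$ and with the Matsumoto triple product \cite{Matsumoto} in $S^4$. Stees \cite{Stees} showed that the vanishing holds for any rational homology ball $W$ with $H_2(W)=0$. He avoids the Matsumoto product but keeps the 4-dimensional intersection count, which he evaluates by tubing one surface into tori until it bounds a 3-manifold in the complement of two others. From these papers we take one closed surface, $\Sigma_x-tS_x$ in the notation of \cite{FK}, and Stees's condition $H_2(W)=0$. The other two surfaces are not needed, and nothing in $W$ is put in general position.

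The closest work in method is that of Niu \cite[Theorem 3.3]{Niu}. When $t=p$ is an odd prime, he identifies $\lf$ with the mod $p$ triple cup product of $M$. He quotes Theorem \ref{thm: vanishing} rather than reproving it, although for such $t$ it can be deduced from his formula by extending the three cohomology classes over $W$. We share his starting point, which also appears in the proof of \cite[Lemma 3.3(e)]{FK}: modulo $t$, the intersection numbers defining $\lf$ are values of $\lambda$. Our argument bypasses the identification with a triple cup product, and with it the use of relative cup products, mod $t$ cycles and mod $t$ Poincar\'e duality. It treats all $t$ at once.

Section \ref{sec: consequences}, which is not needed for Theorem \ref{thm: vanishing}, applies the same argument to the well-definedness of $\lf$ and to the theorem of Stees.

\smallskip
{\bf Convention.} Homology has integer coefficients, and $[\alpha,\beta]=\alpha\beta\alpha^{-1}\beta^{-1}$. Embeddings may be smooth or topologically locally flat. In either case $M$ has a bicollar \cite{Brown}.

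\section{The triple torsion linking form}\label{sec: triple linking}

In this section we recall the definition of $\lf$ and reduce it modulo $t$. Note that $H_2(M)\cong H^1(M)=0$. Fix $t>0$ with $tH_1(M)=0$.\footnote{Nothing is lost by taking $t$ positive. Replacing $t$ by $-t$ reverses the orientations of $\Sigma$, $C_i$ and $D_i$, and leaves \eqref{eq: definition} unchanged.} If $\gamma$ and $y$ are disjoint oriented curves in $M$ and $C$ is a 2-chain with $\partial C=t\gamma$, then
\begin{equation}\label{eq: linking}
\lambda([\gamma],[y])\,=\,\frac1t\, C\cdot y\ \in\Q/\Z.
\end{equation}

Suppose that $\lambda([x],[y])=\lambda([x],[z])=0$. Choose a map to $M$ of a compact connected oriented surface $\Sigma$ with one boundary circle, sent onto the curve $x$ with degree $t$. By assumption, $\Sigma\cdot y$ and $\Sigma\cdot z$ are multiples of $t$. After adding meridians of $x$ to $y$ and $z$, and then tubes to $\Sigma$, the surface misses $y\cup z$. Let $\gamma_1,\delta_1,\dots,\gamma_g,\delta_g$ be a symplectic basis of curves on $\Sigma$, and let $C_i,D_i$ be 2-chains in $M$ with $\partial C_i=t\gamma_i$ and $\partial D_i=t\delta_i$.

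\begin{definition}[{\cite[Definition 3.1 and (3.5)]{FK}}]
The \emph{triple torsion linking form} is
\begin{equation}\label{eq: definition}
\lf([x],[y],[z])=\frac1t\sum_{i=1}^g\big((C_i\cdot y)(D_i\cdot z)-(C_i\cdot z)(D_i\cdot y)\big)\in\Q/\Z.
\end{equation}
\end{definition}

We will not assume that \eqref{eq: definition} is independent of the choices. In the setting of Theorem \ref{thm: vanishing} it will be shown to vanish for all of them.

The values of $\lambda$ lie in $\frac1t\Z/\Z$, so there are homomorphisms $u,v\colon H_1(M)\to\Z/t$ defined by
\begin{equation}\label{eq: uv}
\lambda(\,\cdot\,,[y])=\frac{u}{t},\qquad \lambda(\,\cdot\,,[z])=\frac{v}{t}.
\end{equation}
Evaluating them on the homology classes of loops $\alpha,\beta$, put
\begin{equation}\label{eq: omega}
\omega(\alpha,\beta)\,=\,u(\alpha)v(\beta)-v(\alpha)u(\beta)\ \in\Z/t.
\end{equation}
By \eqref{eq: linking}, the integer $C_i\cdot y$ reduces modulo $t$ to $u(\gamma_i)$, and similarly for the other three factors in \eqref{eq: definition}. Hence
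\begin{equation}\label{eq: mod t}
\lf([x],[y],[z])\,=\,\frac1t\sum_{i=1}^g\omega(\gamma_i,\delta_i).
\end{equation}

Finally, join the curves $\gamma_i,\delta_i$ to a base point on $\partial\Sigma$ so that they become standard generators of $\pi_1(\Sigma)$, with $\prod_i[\gamma_i,\delta_i]$ inverse to the boundary loop. Then
\begin{equation}\label{eq: relation}
\Big(\prod_{i=1}^g[\gamma_i,\delta_i]\Big)\, x^t\,=\,1\quad\text{in }\pi_1(M).
\end{equation}

\section{Products of commutators}\label{sec: commutators}

The following lemma is standard. The connection between commutator relations and second homology is due to Hopf \cite{Hopf}.

\begin{lemma}\label{lem: commutators}
Let $X$ be a based space with $H_2(X)=0$. Let $u,v\colon H_1(X)\to\Z/t$ be any homomorphisms, and define $\omega$ by \eqref{eq: omega}. If $\prod_{i=1}^n[\alpha_i,\beta_i]=1$ in $\pi_1(X)$, then $\sum_{i=1}^n\omega(\alpha_i,\beta_i)=0$.
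\end{lemma}

\begin{proof}
The closed oriented surface $F$ of genus $n$ is a wedge of $2n$ circles with a 2-cell attached along the product of their $n$ commutators. The relation therefore gives a map $f\colon F\to X$ sending these circles to $\alpha_i,\beta_i$. Regard $u,v$ as classes in $H^1(X;\Z/t)=\Hom(H_1(X),\Z/t)$. The formula for the cup product on $F$ \cite[Example 3.7]{Hatcher}, reduced modulo $t$, gives
\[
\sum_{i=1}^n\omega(\alpha_i,\beta_i)\,=\,\langle f^*u\cup f^*v,[F]\rangle\,=\,\langle u\cup v,f_*[F]\rangle.
\]
This is zero because $f_*[F]\in H_2(X)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm: vanishing}}\label{sec: vanishing}

By symmetry it suffices to consider $[x],[y],[z]\in A$. The groups $H_2(M)$, $H_2(N)$ and $H_1(N)$ are trivial, so the Mayer--Vietoris sequences
\[ H_k(M)\to H_k(W)\oplus H_k(W')\to H_k(N),\qquad k=1,2, \]
show that
\[ H_1(W)=H_1(M)/A,\qquad H_2(W)=0. \]
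Since $\lambda(A,A)=0$, the homomorphisms $u,v$ of \eqref{eq: uv} vanish on $A$. They descend to $H_1(W)$, and so $\omega$ extends to loops in $W$.

The loop $x$ is null-homologous in $W$, so $x=\prod_{j=1}^h[\alpha_j,\beta_j]$ for some $\alpha_j,\beta_j\in\pi_1(W)$. Substituting into \eqref{eq: relation} gives
\[ \Big(\prod_{i=1}^g[\gamma_i,\delta_i]\Big)\Big(\prod_{j=1}^h[\alpha_j,\beta_j]\Big)^{t}\,=\,1\quad\text{in }\pi_1(W). \]
By Lemma \ref{lem: commutators},
\[ \sum_{i=1}^g\omega(\gamma_i,\delta_i)\,+\,t\sum_{j=1}^h\omega(\alpha_j,\beta_j)\,=\,0\quad\text{in }\Z/t. \]
The second term is zero in $\Z/t$, hence so is the first. By \eqref{eq: mod t}, $\lf([x],[y],[z])=0$. \qed

\begin{remark}\label{rem: isotropic}
The only part of Theorem \ref{thm: Hantzsche} used above is $\lambda(A,A)=0$, without which $\lf$ would not be defined on $A$. For completeness we recall its standard proof, valid for any compact oriented $W$ with $\partial W=M$ and with $H_1(W)$, $H_2(W)$ finite. A class $b\in A$ is the boundary of an element of
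\[ H_2(W,M)\cong H^2(W)\cong\Hom(H_1(W),\Q/\Z). \]
By naturality of duality and of universal coefficients, this element restricts, up to sign, to the image of $b$ under $H_1(M)\cong H^2(M)\cong\Hom(H_1(M),\Q/\Z)$, that is, to $\pm\lambda(\,\cdot\,,b)$. Thus $\lambda(\,\cdot\,,b)$ factors through $H_1(W)$ and vanishes on $A$.
\end{remark}

\section{Well-definedness and rational homology balls}\label{sec: consequences}

Applying Lemma \ref{lem: commutators} in $M$ instead of $W$ gives a short proof of \cite[Theorem 3.1]{FK}.

\begin{proposition}[Freedman--Krushkal]
For fixed $t$, the value \eqref{eq: definition} depends only on the homology classes $[x],[y],[z]$.
\end{proposition}

\begin{proof}
The curves $y,z$ enter \eqref{eq: mod t} only through their homology classes, and the chains $C_i,D_i$ do not enter at all. Let $x',\Sigma',\gamma_i',\delta_i'$ be a second choice of the remaining data, with $[x']=[x]$. Use a path to move all loops to the same base point. Put $P=\prod_i[\gamma_i,\delta_i]$ and $P'=\prod_i[\gamma'_i,\delta'_i]$.

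In $\pi_1(M)$ we have $x'=xc$, where $c=\prod_j[\alpha_j,\beta_j]$ is a product of commutators. Then $(x')^t=x^tc_1\cdots c_t$ with each $c_k$ conjugate to $c$, and the two relations \eqref{eq: relation} give
\[ P'P^{-1}c_1\cdots c_t=1. \]
Inverting a commutator exchanges its entries and changes the sign of $\omega$, while conjugating it does not affect $\omega$. Since $H_2(M)=0$, Lemma \ref{lem: commutators} yields
\[ \sum_i\omega(\gamma_i',\delta_i')-\sum_i\omega(\gamma_i,\delta_i)\,=\,-t\sum_j\omega(\alpha_j,\beta_j)\,=\,0. \qedhere \]
\end{proof}

The proof in Section \ref{sec: vanishing} used the embedding only through three facts: $H_2(W)=0$, the map $H_1(M)\to H_1(W)$ is onto, and $\lambda$ vanishes on its kernel. It therefore gives the main theorem of \cite{Stees} as well.

\begin{proposition}[Stees]
If $M$ bounds a topological rational homology 4-ball $W$ with $H_2(W)=0$, then $\lf$ vanishes on $\ker[H_1(M)\to H_1(W)]$.
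\end{proposition}

\begin{proof}
Since $H_2(W)=0$ and $H_3(W)$ is finite, $H_1(W,M)\cong H^3(W)=0$. So $H_1(M)\to H_1(W)$ is onto. By Remark \ref{rem: isotropic}, $\lambda$ vanishes on its kernel, and the argument of Section \ref{sec: vanishing} applies.
\end{proof}

\section{A question}

Freedman and Krushkal expect that there are torsion linking forms of all orders \cite[Section 8.2]{FK}. The formula \eqref{eq: mod t} reads $\lf$ off the commutators of length two in the relation \eqref{eq: relation}. Can forms of higher order be read off longer commutators, in such a way that their vanishing again follows from $H_2(W)=0$? The work of Stallings \cite{Stallings} on second homology and central series suggests a replacement for Lemma \ref{lem: commutators}.

\end{document}
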